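\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\La}{\mathcal L}
\newcommand{\Fr}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\Hh}{\mathcal H}

\begin{document}

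\title[Odd Chern numbers in non-positive curvature]{Non-commutative odd Chern numbers of disordered chiral systems in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index theorem of Prodan and Schulz-Baldes for the odd Chern number of a strongly disordered system is extended from $\Z^d$ to all cocompact lattices in Hadamard manifolds of odd dimension. In negative curvature, exponential decay is replaced by a finite mean hopping distance, in every dimension, and this condition is shown to be optimal. On an arbitrary Hadamard manifold the Chern number is proved to be an integer under a polynomial moment condition, although the Toeplitz operator may then fail to be Fredholm. No finitely summable Fredholm module is needed: the disordered unitary is converted into a periodic one by a bounded number of algebraic operations.
\end{abstract}

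\maketitle

\section{Introduction}

The odd Chern number of a smooth unitary-valued function on the torus $\mathbb T^d$, $d$ odd, is the index of a Toeplitz operator. Prodan and Schulz-Baldes \cite{PS} showed that this persists under strong disorder. If the averaged matrix elements of a covariant family of unitaries on $\ell^2(\Z^d,\C^N)$ decay exponentially, then its Toeplitz operator is almost surely Fredholm, and the index is a real-space version of the odd Chern number. Their proof is tied to flat space, as it uses commuting derivations, a finitely summable Fredholm module and an identity for Euclidean simplices. The purpose of this paper is to prove the index theorem in arbitrary non-positive curvature, and to find out how much decay it needs.

Let $\M$ be an oriented Hadamard manifold (complete, simply connected, of non-positive sectional curvature) of odd dimension $d$. Let $\Gamma$ be a discrete group of orientation preserving isometries with compact quotient. The lattice is the orbit $\La=\Gamma x_*$ of a point with trivial stabilizer. We write $|x|=\dist(x_*,x)$ and let $h=\lim_{r\to\infty}r^{-1}\log\mathrm{vol}\,B(x_*,r)$ be the volume entropy. The disorder is an ergodic measure preserving action $T$ of $\Gamma$ on a probability space $(\Omega,\mathbb P)$, with expectation $\EE$. A measurable family $U=\{U_\omega\}_{\omega\in\Omega}$ of operators on $\ell^2(\La,\C^N)$ is covariant if $S_gU_\omega S_g^*=U_{T_g\omega}$, where the magnetic translation $S_g$ is the shift by $g$ followed by multiplication with site-dependent phases. The $N\times N$ blocks of $U_\omega$ are denoted by $U(x,x')$ and their norms by $|U(x,x')|$. The localization condition of \cite{PS} reads
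\begin{equation}\label{Co}
\EE\,|U(x,x')|\;\le\;C\,e^{-\lambda\,\dist(x,x')}\;,\qquad x,x'\in\La\;.
\end{equation}
With $\kappa_d=(2\pi\imath)^{\frac{d-1}2}(\frac{d-1}2)!$ and $x_0=x_*$, the odd Chern number is
\begin{equation}\label{Chern}
\begin{aligned}
\Ch_d(U)\;=\;\frac{\kappa_d}{\mathrm{vol}(\Gamma\backslash\M)}&\sum_{x_1,\ldots,x_d\in\La}\Vol[x_0,\ldots,x_d]\\
&\times\EE\;\tr\big(U^*(x_0,x_1)\,U(x_1,x_2)\cdots U(x_d,x_0)\big)\;.
\end{aligned}
\end{equation}
The factors $U^*$ and $U$ alternate, and $\Vol$ is the oriented volume of the barycentric simplex, which in constant curvature is the geodesic simplex. For $\La=\Z^d$, expanding the determinant that gives $\Vol$ turns \eqref{Chern} into the formula of \cite{PS}.

To define the Toeplitz operator, fix a positively oriented orthonormal frame $f$ at a point $o\in\M$. Let $y_f(x)\in\R^d$ be the coordinates of $\exp_o^{-1}x$ in this frame and $n_f(x)=y_f(x)/|y_f(x)|$, with an arbitrary unit vector at $x=o$. Let $\sigma_1,\ldots,\sigma_d$ be self-adjoint generators of an irreducible representation of the complex Clifford algebra. The Dirac phase and the Hardy projection are the multiplication operators $F_f=\sigma\cdot n_f$ and $E_f=\frac12(1+F_f)$. The two irreducible representations lead to opposite indices. We take the one for which the index equals $+\Ch_d$ for translation invariant unitaries over $\Z^d$.

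\begin{theorem}\label{Main}
There is a constant $C_d$, depending only on $d$, with the following property. If a covariant family of unitaries satisfies \eqref{Co} with $\lambda>C_d\,h$, then \eqref{Chern} converges absolutely and, almost surely, $E_fU_\omega E_f$ is a Fredholm operator on the range of $E_f$ for every frame $f$, with
\begin{equation}\label{IndexFormula}
\Ind(E_fU_\omega E_f)\;=\;\Ch_d(U)\;.
\end{equation}
\end{theorem}

For $\Z^d$ one has $h=0$, and this is Theorem~1.1 of \cite{PS}. In negative curvature, as well as in flat space, the decay that is needed can be determined exactly.

\begin{theorem}\label{Sharp}
Let $\M$ be Gromov hyperbolic, for instance negatively curved, and put $s=1$; or let $\M=\R^d$ and put $s=d$.
\begin{enumerate}[\rm (i)]
\item The Fredholm property and \eqref{IndexFormula} hold almost surely, for all $f$, whenever the covariant family of unitaries satisfies
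\begin{equation}\label{Moment}
\|U\|_{(s)}^2\;=\;\sum_{x\in\La}(1+|x|)^s\;\EE\,|U(x_*,x)|^2\;<\;\infty\;.
\end{equation}
Here $\Ch_d(U)$ is summed by the Fej\'er means of Section~\ref{SecFejer}. It is constant along paths of unitaries that are continuous for $\|\cdot\|_{(s)}$.
\item Let $a\ge0$ be any symmetric $\Gamma$-invariant function on $\La\times\La$ such that $\sum_x|x|^sa(x_*,x)=\infty$. Then there are an ergodic covariant family of unitaries with $\EE|U(x,x')|\le a(x,x')$ for $x\ne x'$, and a frame $f$, such that $E_fU_\omega E_f$ is almost surely not Fredholm.
\end{enumerate}
\end{theorem}

Since $|U(x,x')|\le1$, a bound $\EE|U(x,x')|\le a(x,x')$ therefore implies the index theorem if and only if $\sum_x|x|^sa(x_*,x)<\infty$. In particular, the threshold in \eqref{Co} is $\lambda=h$ in these geometries. When flat and curved directions coexist, as in symmetric spaces of higher rank, polynomial moments need not make the Toeplitz operator Fredholm. The quantization survives nevertheless.

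\begin{theorem}\label{Quant}
There is an integer $m_d$, depending only on $d$, such that the following holds for all $\M$ and $\Gamma$. If $U$ is a covariant family of unitaries and
\begin{equation}\label{Row}
\EE\Big(\sum_{x\in\La}(1+|x|)\,\big(|U(x_*,x)|+|U(x,x_*)|\big)\Big)^{m_d}\;<\;\infty\;,
\end{equation}
then \eqref{Chern} converges absolutely and $\Ch_d(U)\in\Z$.
\end{theorem}

The unitary of physical interest is the Fermi unitary of \cite{PS}, the off-diagonal block of $\sgn(H_\omega)$ for a Hamiltonian with chiral symmetry. The following consequences are worth singling out:
\begin{itemize}
\item[(i)] On hyperbolic lattices of any odd dimension, a chiral Hamiltonian of finite range has an integer Chern number if the Fermi level lies in a spectral gap, however small, or in a mobility gap (Proposition~\ref{Fermi}).
\item[(ii)] The quantity that protects this integer is the first moment of the hopping distance of the Fermi unitary, whereas in flat space it is the $d$-th moment.
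\item[(iii)] On $\mathbb H^2\times\R$ the quantization extends beyond the range in which the Toeplitz operator is Fredholm (Example~\ref{Product}).
\end{itemize}

The Euclidean theory at strong disorder goes back to \cite{BES} for $d=2$ and \cite{PLB} for even $d$. Schulz-Baldes and Stoiber \cite{SS} lowered the regularity to the Sobolev spaces $W^1_p$ with $p>d$, and to Besov spaces, by harmonic analysis for abelian group actions. The flat case of Theorem~\ref{Sharp}(i) is close to their results and is included because it needs no separate proof. In curved space, the quantum Hall effect on the hyperbolic plane was treated in \cite{CHMM} and, with disorder, in \cite{CHM}. The phase $F_f$ is the dual Dirac operator of Mishchenko and Kasparov \cite{Kas}, whose relation to group cocycles was studied in \cite{CGM}. Without disorder, integrality on $\ell^1$-algebras can be obtained from Lafforgue's work \cite{Laf}. Such Banach algebra methods need bounds that are uniform in $\omega$, and these fail in a mobility gap. The trace formula used in \cite{PS} is not available in general either, since higher rank lattices have essentially no finitely summable Fredholm modules \cite{Pus}.

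Our method is closer to the half-space formulas of Roe \cite{Roe} and Kitaev \cite{Kit}. Ludewig and Thiang \cite{LT} proved their quantization in all dimensions for operators of finite propagation, by a dimensional reduction; see also \cite{MS,Dro}. We also reduce the dimension step by step, using standard tools of algebraic $K$-theory: Mayer--Vietoris ideals, Higman's trick and Laurent variables. The point is to define the ideals by the convex hulls of hopping paths instead of by supports. In a Hadamard manifold a path surrounds only a polynomial volume of base points, even if balls grow exponentially, and this is what gives Theorem~\ref{Quant}. We have not optimized $C_d$ and $m_d$, and we do not know whether $\lambda>h$ suffices on every Hadamard manifold. Also, the optimality in Theorem~\ref{Sharp} concerns the Fredholm property and not the quantization alone.

Section~\ref{SecGeo} writes the volume of a simplex as an integral over frames. Section~\ref{SecPaths} proves that the corresponding sum for a single frame and a single unitary is an integer. Section~\ref{SecIndex} identifies this integer with the Toeplitz index. Disorder is treated in Section~\ref{SecDis}, which contains the proofs of the three theorems and the application to Hamiltonians.

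\section{The volume cocycle of a Hadamard manifold}\label{SecGeo}

\subsection{Frames}
Let $\Fr$ be the bundle of positively oriented orthonormal frames. It is connected, and carries the product of the Riemannian volume with the Haar probability measure. The base point of $f\in\Fr$ is always called $o$. By the comparison theorem $y_f$ is $1$-Lipschitz, so that
\begin{equation}\label{Angle}
|n_f(x)-n_f(x')|\;\le\;2\,\dist(x,x')/\dist(o,x)\;.
\end{equation}
Away from $x=o$, the map $(f,x)\mapsto n_f(x)$ extends continuously to $x$ in the visual compactification of $\M$ \cite{EO}. Hence $f\mapsto F_f$ is norm continuous modulo compact operators.

Let $\D\subset\Fr$ be a fundamental domain for $\Gamma$; its measure is $|\D|=\mathrm{vol}(\Gamma\backslash\M)$. If $\Phi$ is invariant under the diagonal action of $\Gamma$, and non-negative or absolutely integrable, then unfolding gives
\begin{equation}\label{Unfold}
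\EE\int_\D df\sum_{x\in\La}\Phi(\omega,f,x)\;=\;\EE\int_\Fr df\;\Phi(\omega,f,x_*)\;.
\end{equation}
Almost every frame is \emph{generic}, meaning that no coordinate of $y_f$ vanishes on $\La$. A finite subset of $\La$ is \emph{full} for such a frame if each coordinate takes both signs on it. Every unit vector has a component of modulus at least $d^{-1/2}$. So for each point $x$ of a full set there is another one with $|n_f(x)-n_f(x')|\ge d^{-1/2}$, and by \eqref{Angle}
\begin{equation}\label{Full}
\dist(o,x)\;\le\;2\sqrt d\;\cdot\text{(diameter of the set)}\;.
\end{equation}

\subsection{Barycentric simplices}
For $y_0,\ldots,y_d\in\R^d$, let $c(y_0,\ldots,y_d)$ be the Lebesgue density at $0$ of the simplex with these vertices, multiplied by its orientation. It is $0$ for degenerate simplices. The function $c$ is antisymmetric, bounded by $1$, invariant under dilations and rotations, and odd under reflections. It vanishes unless $0$ lies in the convex hull of its arguments. It is also a cocycle,
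$$
\delta c(y_0,\ldots,y_{d+1})\;=\;\sum_{l=0}^{d+1}(-1)^l\,c(y_0,\ldots,y_{l-1},y_{l+1},\ldots,y_{d+1})\;=\;0\;,
$$
because the signed indicator functions of these $d+2$ simplices add up to zero almost everywhere.

The barycentric simplex \cite{Kar} with vertices $x_0,\ldots,x_k\in\M$ is the map $\beta:\Delta^k\to\M$ sending $t$ to the minimizer of $\frac12\sum_it_i\,\dist(\cdot,x_i)^2$. Equivalently, $\beta(t)=o$ if and only if $\sum_it_i\exp_o^{-1}x_i=0$. For $k=d$, the integral of the volume form over $\beta$ is $\Vol[x_0,\ldots,x_d]$.

\begin{lemma}[Geometric identity]\label{Geo}
The $k$-dimensional volume of $\beta$, counted with multiplicity, is at most $\prod_{i=1}^k\dist(x_{i-1},x_i)$. For $k=d$ and almost every $o$, the signed number of preimages of $o$ is $c(y_f(x_0),\ldots,y_f(x_d))$. In particular,
$$
\Vol[x_0,\ldots,x_d]\;=\;\int_\Fr df\;c\big(y_f(x_0),\ldots,y_f(x_d)\big)\;.
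$$
\end{lemma}

\begin{proof}
The Hessian $\mathsf H$ of the minimized function satisfies $\mathsf H\ge1$. Thus $\beta$ is smooth and $\mathsf H\,d\beta(\dot t)=\sum_i\dot t_i\exp_o^{-1}x_i$ at $o=\beta(t)$. The edge of $\Delta^k$ from vertex $i-1$ to vertex $i$ is therefore mapped by $d\beta$ to a vector of length at most $\dist(x_{i-1},x_i)$, which gives the bound. Now let $o$ be a regular value outside the images of the faces. If $o$ has no preimage, then $0$ is not in the convex hull of the $y_f(x_i)$. If it has one, the formula for $d\beta$ shows that the $y_f(x_i)$ span a non-degenerate simplex with $0$ in its interior, whose orientation is the sign of the Jacobian. The preimage is then unique. Sard's theorem and the area formula conclude the proof.
\end{proof}

\subsection{Fej\'er means}\label{SecFejer}
Under \eqref{Moment} alone the series \eqref{Chern} need not converge absolutely, and it is summed as follows. Let $\varsigma_f(x)\in\{\pm1\}^d$ be the vector of signs of $y_f(x)$ and put
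$$
\Vol^\sharp[x_0,\ldots,x_d]\;=\;\int_\Fr df\;c\big(\varsigma_f(x_0),\ldots,\varsigma_f(x_d)\big)\;.
$$
Only frames for which the points form a full set contribute, so this is finite by \eqref{Full}.

\begin{lemma}
$\Vol^\sharp-\Vol$ is the coboundary of a $\Gamma$-invariant cochain. In constant curvature, $\Vol^\sharp=\Vol$.
\end{lemma}

\begin{proof}
The prism decomposition and $\delta c=0$ give $\Vol^\sharp-\Vol=\delta\Psi$ with
$$
\Psi(x_0,\ldots,x_{d-1})=\sum_{i=0}^{d-1}(-1)^i\!\int_\Fr\! df\,c\big(y_f(x_0),\ldots,y_f(x_i),\varsigma_f(x_i),\ldots,\varsigma_f(x_{d-1})\big),
$$
which is finite by \eqref{Full}. The same formula defines $\Psi$ on $\M^d$, where it is invariant under orientation preserving isometries and odd under the others. In constant curvature any $d$ points are fixed by a reflection, so $\Psi=0$.
\end{proof}

In Theorem~\ref{Sharp} the group $\Gamma$ is hyperbolic or virtually abelian, hence weakly amenable; in the first case this is Ozawa's theorem \cite{Oza}. That is, there are finitely supported functions $\varphi_k\to1$ pointwise on $\Gamma$ such that the kernels $\varphi_k(g^{-1}g')$ are uniformly bounded Schur multipliers. Multiplying $U(gx_*,g'x_*)$ by these kernels gives uniformly bounded covariant families $U^{(k)}$ of finite range. In Theorem~\ref{Sharp}, $\Ch_d(U)$ is the limit as $k\to\infty$ of the finite sums \eqref{Chern} formed with $U^{(k)}$ and $\Vol^\sharp$. It will be shown that the limit exists and does not depend on the choice of the $\varphi_k$.

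\section{The algebra of path sums}\label{SecPaths}

There is no group and no disorder in this section. Let $U$ be a unitary on a separable Hilbert space $\Hh=\bigoplus_a\Hh_a$, split into countably many \emph{cells} with projections $\chi_a$. A \emph{path} $\gamma$ of length $m\ge0$ consists of cells $a_0,\ldots,a_m$ and signs $\epsilon_1,\ldots,\epsilon_m$. It is closed if $a_m=a_0$, and we put
$$
U_\gamma\;=\;\chi_{a_0}U^{\epsilon_1}\chi_{a_1}\cdots U^{\epsilon_m}\chi_{a_m}\;.
$$
A \emph{hull} assigns to each path a non-empty convex set $K(\gamma)\subset\R^d$ which depends only on the set of visited cells and increases with it. One example is the convex hull of given positions of the cells. Another is the \emph{orthant hull} of given sign vectors $\varsigma(a)\in\{\pm1\}^d$. This is the product of $d$ intervals, the $j$-th being $(0,\infty)$, $(-\infty,0)$ or $\R$ according to whether $\varsigma_j$ is always $+1$, always $-1$, or takes both values on $\gamma$. In that case we write $\Lambda_j=\sum_{\varsigma_j(a)=1}\chi_a$.

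Let $z_j$ be the shift of $\ell^2(\Z^d)$ that raises the coordinate $p_j$ by one, and put $z_j^{\pm\Lambda}=\Lambda z_j^{\pm1}+1-\Lambda$ for an idempotent $\Lambda$. Let $E_0$ be the Hardy projection over $\Z^d$ with base point $(\frac12,\ldots,\frac12)$.

\begin{theorem}\label{Alg}
There is an integer $m_d\ge d+1$ with the following property. Suppose that, with all sums running over paths of length at most $m_d$,
\begin{equation}\label{S}
\sum_{\gamma:\,a_0=a}\|U_\gamma\|<\infty\;\;\text{for all }a\,,\qquad
\sum_{0\in K(\gamma)}\|U_\gamma\|_2<\infty\,,\qquad
\sum_{\substack{0\in K(\gamma)\\ \gamma\ \mathrm{closed}}}\|U_\gamma\|_1<\infty\,,
\end{equation}
in the operator, Hilbert--Schmidt and trace norms. Choose points $y_a\in K(a)$. Then
\begin{equation}\label{IU}
I(U)\;=\;\kappa_d\sum_{a_0,\ldots,a_d}c(y_{a_0},\ldots,y_{a_d})\;\Tr\big(\chi_{a_0}U^*\chi_{a_1}U\cdots\chi_{a_d}U\chi_{a_0}\big)
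\end{equation}
is an integer independent of this choice. For an orthant hull, $I(U)=\Ind(E_0W_dE_0)$, where
\begin{equation}\label{Rec}
W_0=U\;,\qquad W_j\;=\;z_j^{\Lambda_j}\,W_{j-1}\,z_j^{-\Lambda_j}\,W_{j-1}^{-1}\;.
\end{equation}
\end{theorem}

The proof takes up the rest of this section. It consists of a number of algebraic operations that depends only on $d$. We define $m_d$ as the largest path length occurring in them, and may therefore compute as if \eqref{S} held for every length.

\subsection{Markings and a cyclic cocycle}
A \emph{path sum} is a block matrix $\sum_\gamma\phi(\gamma)\otimes U_\gamma$, where $\phi$ is a bounded function on paths of bounded length with values in some $M_r(\C)$. Each block converges in norm by \eqref{S}, though the whole matrix need not be a bounded operator. Path sums multiply by concatenation of paths, and they include $1$ and $U^{\pm1}$. For $Z\subset\R^d$ let $\J(Z)$ be the two-sided ideal of those that can be written using only paths with $K(\gamma)\cap Z\ne\emptyset$. Let $e_1,\ldots,e_d$ be the standard basis and put $L_0=\R^d$,
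$$
L_j=\{y\in L_{j-1}:\,y\cdot e_j=0\}\;,\qquad L_j^\pm=\{y\in L_{j-1}:\,\pm\,y\cdot e_j\ge0\}\;.
$$
A convex set meeting $L_j^+$ and $L_j^-$ meets $L_j$. Hence
\begin{equation}\label{MV}
\J(L_{j-1})=\J(L_j^+)+\J(L_j^-)\;,\qquad \J(L_j^\pm)\,\J(L_j^\mp)\subset\J(L_j)\;.
\end{equation}
The elements of $\J(L_d)=\J(\{0\})$ are Hilbert--Schmidt operators.

A \emph{band matrix} is a matrix $(A_{pp'})_{p,p'\in\Z^d}$ of path sums, with uniform bounds on lengths and coefficients, which vanishes for large $|p-p'|$. A \emph{marked matrix} is a family $B=(B^\xi)$, indexed by countably many labels $\xi=(y,v)\in\R^d\times\R^d$, of the form
$$
B^\xi_{pp'}=\sum_\gamma\phi(\xi,p,p',\gamma)\otimes U_\gamma\;,\qquad\sum_\xi|\phi(\xi,p,p',\gamma)|\le C\;,
$$
where the lengths are bounded and $\phi(\xi,p,p',\gamma)\neq0$ implies
\begin{equation}\label{Mark}
y\in K(\gamma)\,,\quad|p-p'|\le C\,,\quad|v-p|\le C\,,\quad y\cdot e_i=0\text{ whenever }|p_i|>C\,.
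\end{equation}
We call $B$ a \emph{marking} of the band matrix $\pi(B)=\sum_\xi B^\xi$. For a band matrix $A$, the family $BA=(B^\xi A)$ is again marked, with the same labels. The product $B*B'=B\,\pi(B')$ makes the marked matrices an associative algebra and $\pi$ a homomorphism.

Let $\bar c(\xi_0,\ldots,\xi_d)$ be the limit of $c(y_0+\eta v_0,\ldots,y_d+\eta v_d)$ as $\eta\downarrow0$ along a fixed ultrafilter. This is a bounded antisymmetric cocycle which vanishes unless $0$ is in the convex hull of $y_0,\ldots,y_d$. Define
$$
\tau(B_0,\ldots,B_d)\;=\;\kappa_d\sum_{\xi_0,\ldots,\xi_d}\bar c(\xi_0,\ldots,\xi_d)\;\Tr'\big(B_0^{\xi_0}\cdots B_d^{\xi_d}\big)\;,
$$
where $\Tr'(A)=\sum_{p,a}\Tr(\chi_aA_{pp}\chi_a)$.

\begin{lemma}
The sum converges absolutely and $\tau$ is a cyclic cocycle.
\end{lemma}

\begin{proof}
Expand the product into closed paths $\gamma$. In a non-zero term all $y_l$ lie in $K(\gamma)$, so $0\in K(\gamma)$. If a coordinate $p_i$ of the row index is large in modulus, then by \eqref{Mark} all $y_l\cdot e_i$ vanish and all $v_l\cdot e_i$ have the same sign, so $\bar c=0$. Thus only finitely many $p$ contribute, and the last condition in \eqref{S} gives absolute convergence. Cyclically permuting a closed path with $0\in K(\gamma)$ does not change $\Tr\,U_\gamma$, since both operators are of trace class. Together with the antisymmetry of $\bar c$, this makes $\tau$ cyclic. Finally, the product $B_l*B_{l+1}$ forgets the label of $B_{l+1}$. The Hochschild coboundary is therefore
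$$
b\tau(B_0,\ldots,B_{d+1})=-\kappa_d\sum\delta\bar c(\xi_0,\ldots,\xi_{d+1})\,\Tr'\big(B_0^{\xi_0}\cdots B_{d+1}^{\xi_{d+1}}\big)=0\;,
$$
each of its $d+2$ parts converging absolutely for the same reason as before.
\end{proof}

Let $\mathcal G$ be the group of invertible elements $V$ of the algebra of band matrices for which $V-1$ has a marking $B$. Then $\bar B=-BV^{-1}$ is a marking of $V^{-1}-1$, and $1+\bar B$ is the inverse of $1+B$ in the unitization of the marked algebra. Put
$$
I(V)\;=\;\tau(\bar B,B,\ldots,\bar B,B)\;.
$$

\begin{lemma}\label{Pair}
\begin{enumerate}[\rm (i)]
\item $I(V)$ does not depend on the marking.
\item $I(VV')=I(\diag(V,V'))=I(V)+I(V')$. Moreover, $I$ is invariant under conjugation by $GL_r(\C)$, and it vanishes on elements of $\mathcal G$ that are $2\times2$ triangular with unit diagonal.
\item If, for some $j$ and one choice of sign, all labels of a marking of $V-1$ satisfy $\pm\,y\cdot e_j\ge0$ and $\pm\,v\cdot e_j>0$, then $I(V)=0$.
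\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\tau$ to a cyclic cocycle on the unitization by ignoring scalar parts \cite{Con}. Let $u_t$ and $u_t^{-1}$ be smooth curves in a finite-dimensional subspace of the unitization. Cyclicity gives
$$
\tfrac d{dt}\,\tau(u^{-1},u,\ldots,u^{-1},u)\;=\;-\tfrac{d+1}2\;b\tau(u^{-1}\dot u,u^{-1},u,\ldots,u^{-1},u)\;=\;0\;.
$$
Linear interpolation between two markings now proves (i). Additivity for $\diag(V,V')$ and conjugation invariance are immediate. The usual rotation joins $\diag(V,V')$ to $\diag(VV',1)$, and scaling the off-diagonal entry joins a triangular matrix to $1$. This proves (ii). In (iii), all points $y+\eta v$ lie in one open half-space, so $\bar c=0$.
\end{proof}

\subsection{Reduction to a periodic symbol}
A \emph{$j$-symbol} is a Laurent polynomial $V$ in $z_1,\ldots,z_j$ with path sums as coefficients, which has an inverse of the same kind, and such that the coefficients of $V-1$ lie in $\J(L_j)$. We regard it as a band matrix acting on $\Z^j\times\{0\}$ and equal to the identity elsewhere. It belongs to $\mathcal G$: a path $\gamma$ in row $p$ can be labelled by a point $y\in K(\gamma)\cap L_j$ and by $v=p$. We say that a $(j-1)$-symbol is \emph{split} by an idempotent path sum $\Lambda$ if, modulo coefficients in $\J(L_j)$,
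$$
V\equiv1+A_++A_-\;,\qquad A_+=\Lambda A_+\Lambda\;,\qquad A_-=(1-\Lambda)A_-(1-\Lambda)\;,
$$
where the coefficients of $A_\pm$ lie in $\J(L_j^\pm)$.

\begin{lemma}\label{Split}
For every $(j-1)$-symbol $V$ there is a split $(j-1)$-symbol $\tilde V$ with $I(\tilde V)=I(V)$. For an orthant hull, $V$ itself is split by $\Lambda_j$.
\end{lemma}

\begin{proof}
By \eqref{MV}, $V=1+A_++A_-$ with $A_\pm$ having coefficients in $\J(L_j^\pm)$. Put
$$
V_1=\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}V&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\A_-&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}1+A_+&A_+\\A_-&1+A_-\end{pmatrix}.
$$
The products $A_\pm A_\mp$ have coefficients in $\J(L_j)$, so
$$
\tilde V=\begin{pmatrix}1&-A_+\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-A_-&1\end{pmatrix}V_1\;\equiv\;\begin{pmatrix}1+A_+&0\\0&1+A_-\end{pmatrix}.
$$
Thus $\tilde V$ is split by $\diag(1,0)$, and $I(\tilde V)=I(V)$ by Lemma~\ref{Pair}(ii). For an orthant hull, sort the paths in $V-1$ by the values of $\varsigma_j$ at their two ends. The hull meets $L_j^\pm$ if both values are $\pm1$, and it meets $L_j$ if they differ.
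\end{proof}

\begin{lemma}\label{Step}
If the $(j-1)$-symbol $V$ is split by $\Lambda$, then $V'=z_j^\Lambda Vz_j^{-\Lambda}V^{-1}$ is a $j$-symbol and $I(V')=I(V)$.
\end{lemma}

\begin{proof}
Congruences are modulo $\J(L_j)$. As $z_j^\Lambda$ commutes with $A_\pm$, one has $V'\equiv1$, so $V'$ is a $j$-symbol. We compare both $V$ and $V'$ with an operator that joins one half of $V$ to one half of $V'$.

All band matrices below are the identity off $\Z^j\times\{0\}$. Let $\Pi$ be the projection on the layer $p_j=0$, where $V$ acts. Let $V_<$ act as a copy of $V$ on each layer $p_j<0$ and as the identity on the other layers, and put
$$
G\;=\;z_j^\Lambda\,V_<\,z_j^{-\Lambda}\,V_<^{-1}\;.
$$
The conjugation moves the copies of $A_+$ up by one layer and fixes those of $A_-$. Hence $z_j^\Lambda V_<z_j^{-\Lambda}\equiv V_<+\Pi A_+$ and $G\equiv1+\Pi A_+$. In particular $G\in\mathcal G$, since labels with $y\cdot e_j\ne0$ are needed on one layer only.

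The rows of $G-V$ with $p_j>0$ vanish, and $G-V\equiv-\Pi A_-$. So $G-V$ has a marking with $y\in L_j^-$ and $v=p-e_j$, where $v\cdot e_j<0$. The same labels serve for $GV^{-1}-1=(G-V)V^{-1}$, and Lemma~\ref{Pair} gives $I(G)=I(V)$.

The rows of $G-V'$ with $p_j\le-2$ vanish, and $G-V'\equiv\Pi A_+$. So $G-V'$ has a marking with $y\in L_j^+$ and $v=p+2e_j$, where $v\cdot e_j>0$. In the same way, $I(G)=I(V')$.
\end{proof}

\begin{lemma}\label{Periodic}
Let $W$ and $W^{-1}$ be Laurent polynomials in $z_1,\ldots,z_d$ such that $W-1$ has Hilbert--Schmidt coefficients. Then $E_0WE_0$ is Fredholm and, with $q_0=0$ and the Euclidean volume,
$$
\Ind(E_0WE_0)=\kappa_d\sum_{q_1,\ldots,q_d\in\Z^d}\Vol[q_0,\ldots,q_d]\;\Tr\big((W^{-1})_{q_0q_1}W_{q_1q_2}\cdots W_{q_dq_0}\big)\;.
$$
\end{lemma}

\begin{proof}
By Fourier transform, the right side is a constant multiple of the integral of $\Tr\big((W^{-1}-1)\,dW\,(dW^{-1}dW)^{(d-1)/2}\big)$ over $\mathbb T^d$. For real analytic functions into $GL_r(\C)$ the identity is the classical index theorem, that is, the translation invariant case of \cite[Theorem~1.1]{PS} applied to the unitary part. In general, let $P_k\uparrow1$ be projections of finite rank. Then $P_k(W-1)P_k\to W-1$ in Hilbert--Schmidt norm, uniformly on $\mathbb T^d$ and together with the first derivatives. So $1+P_k(W-1)P_k$ is invertible for large $k$, and the integrals converge. The commutator $[E_0,W]$ is compact, being a norm limit of compact ones. Hence $E_0WE_0$ is Fredholm and the indices converge as well.
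\end{proof}

\begin{proof}[Proof of Theorem~\ref{Alg}]
The unitary $U$ is a $0$-symbol. Mark $U-1$ by giving $\chi_a(U-1)$ the label $(y_a,0)$. The corresponding part of $\bar B$ is $\chi_a(U^*-1)$. Since $c$ vanishes when two arguments coincide, the terms $-1$ drop out and $I(U)$ is the number \eqref{IU}. By Lemma~\ref{Pair}(i) it does not depend on the $y_a$.

Applying Lemmas~\ref{Split} and \ref{Step} for $j=1,\ldots,d$ yields a $d$-symbol $W$ with $I(W)=I(U)$. For an orthant hull one can take $W=W_d$. The coefficients of $W-1$ are Hilbert--Schmidt. For $w\in[0,1]^d$, give row $q$ of $W-1$ the label $(0,q-w)$. Then
$$
I(W)=\kappa_d\sum_{q_0,\ldots,q_d\in\Z^d}c(q_0-w,\ldots,q_d-w)\;\Tr\big((W^{-1})_{q_0q_1}W_{q_1q_2}\cdots W_{q_dq_0}\big)\;.
$$
Integrate over $w$. By translation invariance one may fix $q_0=0$ and let $w$ run over $\R^d$, which turns $c$ into $\Vol[q_0,\ldots,q_d]$. Lemma~\ref{Periodic} gives $I(W)=\Ind(E_0WE_0)\in\Z$.
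\end{proof}

\section{Identification of the index}\label{SecIndex}

Fix $\theta>0$, depending only on $d$, such that
\begin{equation}\label{Theta}
(2m_d+1)\,\theta<d^{-1/2}\;,\qquad 2^{d+3}d^{3/2}\,\theta\le1\;.
\end{equation}
Divide the part of the unit sphere in each open orthant of $\R^d$ into finitely many Borel sets $a$ of diameter at most $\theta$, and let $\varsigma(a)$ be the sign vector of the orthant. Let $\La$ be any countable set and $n:\La\to S^{d-1}$ a map whose components never vanish. The cells of $\ell^2(\La,\C^N)$ are now given by the sets $n^{-1}(a)$. They are equipped with the orthant hull and with $y_a=\varsigma(a)$. Put $F=\sigma\cdot n$ and $E=\frac12(1+F)$, and let $\|\cdot\|_\ess$ be the norm modulo compact operators.

\begin{theorem}\label{Det}
Let $U$ be a unitary on $\ell^2(\La,\C^N)$ with
\begin{equation}\label{Far}
\Theta\;=\;\sum_{|n(x)-n(x')|>\theta}|U(x,x')|^2\;<\;\infty\;.
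\end{equation}
Then \eqref{S} holds, $\|[F,U]\|_\ess\le1$, and $EUE$ is Fredholm with index $I(U)$.
\end{theorem}

The commutator need not be compact, so we begin with some remarks. For a map $\nu$ into $S^{d-1}$ and a unitary $V$ put $\epsilon_\nu(V)=\|[\sigma\cdot\nu,V]\|_\ess$ and $E_\nu=\frac12(1+\sigma\cdot\nu)$. If $\epsilon_\nu(V)<2$, then $(1-E_\nu)V^{\pm1}E_\nu$ has essential norm less than $1$, so $E_\nu VE_\nu$ is Fredholm. Its index $\Ind_\nu(V)$ is invariant under norm continuous deformations of $\nu$ and $V$ that preserve this inequality. The rotation from $\diag(V,V')$ to $\diag(VV',1)$ shows that $\Ind_\nu(VV')=\Ind_\nu(V)+\Ind_\nu(V')$ if $\epsilon_\nu(V)+\epsilon_\nu(V')<2$.

\begin{lemma}\label{Comm}
Assume \eqref{Far}. If $|\nu(x)-\nu(x')|\le\vartheta$ whenever $|n(x)-n(x')|\le\theta$, then $\epsilon_\nu(U)\le4d\vartheta$.
\end{lemma}

\begin{proof}
Deleting the entries that occur in \eqref{Far} changes $U$ by a Hilbert--Schmidt operator and leaves an operator $U'$ with $\|U'\|_\ess\le1$. Let $k=\lfloor\nu_j/\vartheta\rfloor$. As $U'$ changes $k$ by at most one, $e^{\imath tk}U'e^{-\imath tk}=e^{\imath t}U'_1+U'_0+e^{-\imath t}U'_{-1}$, and these Fourier coefficients have essential norm at most $1$. Now $[\vartheta k,U']=\vartheta(U'_1-U'_{-1})$ and $|\nu_j-\vartheta k|\le\vartheta$. Hence $\|[\nu_j,U']\|_\ess\le4\vartheta$ for each $j$.
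\end{proof}

\begin{proof}[Proof of Theorem~\ref{Det}]
Call a step from $a$ to $a'$ \emph{long} if these sets are at distance greater than $\theta$. Then $\chi_aU^{\pm1}\chi_{a'}$ is Hilbert--Schmidt. If $0\in K(\gamma)$, the union of the sets visited by $\gamma$ has diameter at least $d^{-1/2}$, so by \eqref{Theta} the path has a long step. If it is closed it has two, because after removing one step it still visits the same cells. There are finitely many paths, so \eqref{S} follows. Lemma~\ref{Comm} gives $\epsilon_n(U)\le1$. By Theorem~\ref{Alg} it remains to show that $\Ind_n(U)=\Ind(E_0W_dE_0)$.

The operator $W_d$ acts on $\ell^2(\Z^d\times\La,\C^N)$. For $J\subset\{1,\ldots,d\}$ let $U_J$ be the conjugate of $1\otimes U$ by $\prod_{j\in J}z_j^{\Lambda_j}$. By \eqref{Rec}, $W_d$ is a product of $2^d$ factors $U_J^{\pm1}$, one for each $J$, and the exponent of $J=\{1,\ldots,d\}$ is $+1$. Moreover, $U_J$ is the direct sum of copies of $U$ acting on the sheets
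$$
\Big\{\Big(q+\sum_{j\in J}\Lambda_j(x)e_j,\;x\Big)\,:\,x\in\La\Big\}\;,\qquad q\in\Z^d\;.
$$
We choose a Dirac phase that is adapted to all these factors at once. Put
$$
Y_j(p,x)\;=\;\theta\,(p_j-\tfrac12)+\sgn(p_j-\tfrac12)\,|n_j(x)|\;,\qquad\nu=Y/|Y|\;.
$$
Note that $|Y|\ge1$. Consider two points of one sheet with $|n(x)-n(x')|\le\theta$. Either they have the same $p_j$, or $p_j$ differs by one and $|n_j(x)|+|n_j(x')|\le\theta$. In both cases $Y_j$ differs by at most $2\theta$, and so $\nu$ differs by at most $2\sqrt d\,\theta$. Lemma~\ref{Comm} thus applies on each sheet. The oscillation of $\nu$ on a whole sheet tends to zero as $|q|\to\infty$. It follows that $\epsilon_\nu(U_J)\le8d^{3/2}\theta\le2^{-d}$, and that $\Ind_\nu(U_J)$ is the sum of the indices of the sheets.

Suppose that $p_j-\frac12$ has a constant sign $\pm$ on a sheet, for some $j$. Deform $Y$ to $Y\pm te_j$ with $t\to\infty$. This preserves the increments and the bound $|Y|\ge1$, and it makes $\nu$ constant in the limit. Such a sheet has index zero. The only other sheet is the one with $J=\{1,\ldots,d\}$ and $q=0$. There $Y_j=n_j+\theta(\Lambda_j-\frac12)$, and scaling the second term to zero shows that its index is $\Ind_n(U)$. Additivity now gives $\Ind_\nu(W_d)=\Ind_n(U)$.

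Finally, scale the second term in the definition of $Y_j$ to zero. Throughout this deformation $|Y|\ge\theta/2$, and the direction of $Y$ differs from that of $p$ by $O(1/|p|)$, uniformly in $x$. Since $W_d-1$ is a Laurent polynomial with compact coefficients, its commutator with the Dirac phase is compact all along. The deformation ends at $E_0$, so $\Ind_\nu(W_d)=\Ind(E_0W_dE_0)$.
\end{proof}

\section{Index and quantization at strong disorder}\label{SecDis}

\subsection{The almost sure index}
Let $w(x)$ be the volume of the set of base points $o$ for which $|n_f(x_*)-n_f(x)|>\theta$. For a generic frame, $\Theta(\omega,f)$ and $I(\omega,f)$ denote the quantities of Theorem~\ref{Det} for $U_\omega$ and $n_f$.

\begin{proposition}\label{AS}
Let $U$ be a covariant family of unitaries with
\begin{equation}\label{W}
\sum_{x\in\La}w(x)\,\EE\,|U(x_*,x)|^2\;<\;\infty\;.
\end{equation}
Then almost surely $E_fU_\omega E_f$ is Fredholm for all $f$. Its index is independent of $f$, almost surely independent of $\omega$, and equal to $I(\omega,f)$ for almost all $(\omega,f)$.
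\end{proposition}

\begin{proof}
By \eqref{Unfold}, the sum in \eqref{W} equals $\EE\int_\D\Theta(\omega,f)\,df$. So $\Theta$ is finite almost everywhere on $\Omega\times\Fr$, and Theorem~\ref{Det} applies there. Since $F_f$ is continuous modulo compact operators, the bound $\|[F_f,U_\omega]\|_\ess\le1$ extends from almost all $f$ to all $f$. The index is then constant on the connected space $\Fr$. By covariance it is a $\Gamma$-invariant function of $\omega$, hence almost surely constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $C_d=\max\{1+2/\theta,\,m_d(1+2\sqrt d)\}$ and choose $h'>h$ with $\lambda>C_dh'$. By \eqref{Angle}, $w(x)\le Ce^{2h'|x|/\theta}$. As $|U(x,x')|\le1$, condition \eqref{W} holds.

To pass from $I(\omega,f)$ to \eqref{Chern}, we apply Theorem~\ref{Alg} a second time, now with single sites as cells and with the orthant hull of $\varsigma_f$. Let $\gamma$ be a path from $x_*$ with $1\le m\le m_d$ steps of total distance $\ell$. H\"older's inequality and \eqref{Co} give $\EE\|U_\gamma\|\le Ce^{-\lambda\ell/m}$. By \eqref{Full}, the frames with $0\in K(\gamma)$ have measure at most $Ce^{2\sqrt d\,h'\ell}$. The product of these two bounds is summable over $\gamma$. Since the cells have dimension $N$, \eqref{Unfold} shows that \eqref{S} holds almost everywhere, with sums that are integrable over $\Omega\times\D$.

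For the choice $y_x=\varsigma_f(x)$, grouping the sites according to the sets $n_f^{-1}(a)$ turns \eqref{IU} into $I(\omega,f)$. The choice $y_x=y_f(x)$ gives the same number, namely
\begin{equation}\label{Local}
\kappa_d\sum_{x_0,\ldots,x_d\in\La}c\big(y_f(x_0),\ldots,y_f(x_d)\big)\;\tr\big(U^*(x_0,x_1)\cdots U(x_d,x_0)\big)\;.
\end{equation}
So \eqref{Local} equals the index almost everywhere. By \eqref{Unfold} and Lemma~\ref{Geo}, its mean over $\Omega\times\D$ is the absolutely convergent series \eqref{Chern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}(i)]
We claim that $w(x)\le C(1+|x|)^s$. For $\R^d$ this follows from \eqref{Angle}. In the hyperbolic case, let $o$ be at distance $r$ from the segment $[x_*,x]$. Since triangles are thin, the points at distance $r-C$ from $o$ on $[o,x_*]$ and $[o,x]$ are within distance $C$ of each other. By \eqref{Angle}, $|n_f(x_*)-n_f(x)|\le\theta$ once $r$ exceeds a constant. A neighborhood of fixed width of the segment has volume at most $C(1+|x|)$, which proves the claim. So Proposition~\ref{AS} applies.

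Let $I_k(\omega,f)$ be the finite sum defining $I(\omega,f)$, with $U$ replaced by $U^{(k)}$. As $U^{(k)}$ has finite range, \eqref{Unfold} shows that the mean of $I_k$ over $\Omega\times\D$ is the $k$-th Fej\'er mean of Section~\ref{SecFejer}. Each non-zero term of $I_k$ contains two long steps, so $|I_k|\le C\,\Theta$, and $\Theta$ is integrable. Where $\Theta<\infty$, the blocks of long steps converge in Hilbert--Schmidt norm. The other factors are uniformly bounded and converge $*$-strongly, because their rows and columns converge in $\ell^2$. Thus $I_k\to I$ almost everywhere, and dominated convergence proves \eqref{IndexFormula}.

If unitaries $U_k$ converge to $U$ in $\|\cdot\|_{(s)}$, then along a subsequence the same two kinds of convergence hold for almost all $(\omega,f)$. Hence the integer $\Ch_d$ is continuous for this norm.
\end{proof}

\subsection{Optimality}
The counterexamples are random involutions. Let $b\ge0$ be a $\Gamma$-invariant function on the two-element subsets of $\La$, called edges, with $\sum_xb(\{x_*,x\})\le\frac14$. Open the edges independently with probabilities $b(e)$. This Bernoulli action is ergodic, since edges have finite stabilizers. Let $N=1$, and let $U_\omega$ exchange the two ends of every open edge that touches no other open edge, and fix all other sites. Then $U$ is covariant and $\EE|U(x,x')|\le b(\{x,x'\})$ for $x\neq x'$.

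\begin{lemma}\label{NotFred}
Let $\mathcal E_\varepsilon$ be the set of edges with $|n_f(x)+n_f(x')|<\varepsilon$. If $\sum_{e\in\mathcal E_\varepsilon}b(e)=\infty$ for all $\varepsilon>0$, then $E_fU_\omega E_f$ is almost surely not Fredholm.
\end{lemma}

\begin{proof}
The event $A_e$ that $e$ is exchanged satisfies $\mathbb P(A_e)\ge b(e)/2$, and $\mathbb P(A_e\cap A_{e'})\le b(e)b(e')\le4\,\mathbb P(A_e)\mathbb P(A_{e'})$ for $e\neq e'$. By the Kochen--Stone lemma \cite{KS}, infinitely many edges of $\mathcal E_\varepsilon$ are exchanged with probability at least $\frac14$. This is a tail event, so it has probability one. For such an edge $\{x,x'\}$, take a unit vector $\psi$ supported at $x$ with $F_f\psi=\psi$. Then $\|E_fU_\omega\psi\|=\frac12|n_f(x)+n_f(x')|<\varepsilon$. For a Fredholm operator there cannot be infinitely many orthonormal vectors of this kind for every $\varepsilon$.
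\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}(ii)]
Choose increasing radii $r_k\ge2^{k+2}$, $k\ge1$, such that the sum of $|x|^sa(x_*,x)$ over $r_k\le|x|<r_{k+1}$ is at least $1$. Scale $a$ down on each of these ranges of distances so that the sum equals $1$, and replace it by $0$ below $r_1$. The result $b\le a$ is admissible above and satisfies $\sum_x|x|^sb(\{x_*,x\})=\infty$.

Let $\M=\R^d$ and let $f$ be arbitrary. An edge of length $r$ lies in $\mathcal E_\varepsilon$ if its midpoint is within $\varepsilon r/8$ of $o$. For large $r$ this holds for at least $c_\varepsilon r^d$ of its $\Gamma$-translates, with $c_\varepsilon>0$. So Lemma~\ref{NotFred} applies.

In the hyperbolic case, let $\mu_e$ be arc length on the part of the geodesic segment $e$ at distance at least $1$ from both ends. The $\Gamma$-invariant measure $\sum_eb(e)\mu_e$ gives infinite mass to any compact set whose translates cover $\M$. Hence there is a point $o$ all of whose neighborhoods have infinite mass. Each $\mu_e$ gives mass at most $2r$ to $B(o,r)$. So the sum of $b(e)$ over the edges with $\mu_e(B(o,r))>0$ diverges, for every $r>0$. Seen from a point of the segment, its two ends are antipodal. By the continuity of $n_f(x)$ up to the visual boundary, these edges therefore lie in $\mathcal E_\varepsilon$ for small $r$. Lemma~\ref{NotFred} applies to any frame at $o$.
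\end{proof}

\begin{example}\label{Product}
Let $\M=\mathbb H^2\times\R$ and let $\Gamma$ be the product of a cocompact surface group with $\Z$. Let $b$ be a small multiple of $e^{-\sqrt r}$ on vertical edges of length $r$, and zero on all other edges. Then \eqref{Row} holds with any exponent, and so does \eqref{Moment} with any $s$. Take $o=x_*=(u_*,0)$. The edge $\{(u,-t),(u,t)\}$ lies in $\mathcal E_\varepsilon$ if $\dist(u_*,u)<\varepsilon t/2$, and the number of such $u$ grows exponentially in $t$. By Lemma~\ref{NotFred} the Toeplitz operator is almost surely not Fredholm. \hfill$\diamond$
\end{example}

\subsection{Quantization under polynomial moments}

\begin{proof}[Proof of Theorem~\ref{Quant}]
Put $Q(x,x')=(1+\dist(x,x'))(|U(x,x')|+|U(x',x)|)$ and $\rho(x)=\sum_{x'}Q(x,x')$. We first show, for $1\le m\le m_d$ and $x_0=x_*$, that
\begin{equation}\label{Walk}
\EE\sum_{x_1,\ldots,x_m}\prod_{i=1}^mQ(x_{i-1},x_i)\;\le\;\EE\,\rho(x_*)^m\;<\;\infty\;.
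\end{equation}
This is a stationary form of a known inequality between paths and stars \cite{Sid}. It is trivial for $m=1$. For $m\ge2$, let $P(x,x')=Q(x,x')/\rho(x)$. The product equals $\rho(x_0)\cdots\rho(x_{m-1})\prod_iP(x_{i-1},x_i)$. By the inequality of arithmetic and geometric means, the left side of \eqref{Walk} is at most the average over $1\le i\le m-1$ of
$$
\EE\sum_x\rho(x_*)\,P^i(x_*,x)\,\rho(x)^{m-1}\;=\;\EE\sum_x\rho(x)^m\,P^i(x,x_*)\;=\;\EE\,\rho(x_*)^m\;.
$$
The first equality uses the symmetry of $Q$, and the second one uses covariance.

Take single sites as cells and let $K(\gamma)$ be the convex hull of the points $y_f(x_i)$ visited by $\gamma$. By Carath\'eodory's theorem, $0\in K(\gamma)$ means that $o$ lies in a barycentric simplex spanned by at most $d+1$ of the $x_i$. Order its vertices along the path. Lemma~\ref{Geo} then shows that these $o$ fill a volume of at most $C\prod_i(1+\dist(x_{i-1},x_i))$. By \eqref{Unfold} and \eqref{Walk}, the conditions \eqref{S} hold almost everywhere, with sums that are integrable over $\Omega\times\D$. So by Theorem~\ref{Alg} the expression \eqref{Local} is almost everywhere an integer $k(\omega,o)$. As before, its mean is the absolutely convergent series \eqref{Chern}.

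It remains to show that $k$ is constant. Let $\alpha$ be a smooth compactly supported $(d-1)$-form, and let $\psi(x_0,\ldots,x_{d-1})$ be its integral over the barycentric simplex. This is an antisymmetric function. Lemma~\ref{Geo} and Stokes' theorem give
$$
\int_\M k(\omega,\cdot)\,d\alpha\;=\;\kappa_d\sum_{x_0,\ldots,x_d}\delta\psi(x_0,\ldots,x_d)\;\tr\big(U^*(x_0,x_1)\cdots U(x_d,x_0)\big)\;.
$$
The translates of the support of $\alpha$ have bounded overlap. So the sum of $|\psi|$ over all $\Gamma$-translates of a face is at most a constant times the area of that face. By Lemma~\ref{Geo} and \eqref{Walk}, each of the $d+1$ parts of $\delta\psi$ therefore gives an almost surely absolutely convergent sum. In the part that omits $x_l$, sum over $x_l$ first. Unitarity forces the two cyclic neighbors of $x_l$ to coincide, and for $d\ge3$ this makes $\psi$ vanish. For $d=1$ the two parts are $\pm N\sum_x\alpha(x)$ and cancel. Thus $\int k\,d\alpha=0$ almost surely. Using a countable dense set of forms, we conclude that $k(\omega,\cdot)$ is constant almost everywhere. By ergodicity this constant does not depend on $\omega$, and so it equals $\Ch_d(U)$.
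\end{proof}

\subsection{The Fermi unitary}
Condition \eqref{Moment} involves squares of matrix elements. This is what makes it applicable on lattices of exponential growth, whatever the size of the gap.

\begin{proposition}\label{Fermi}
Let $\M$ and $s$ be as in Theorem~\ref{Sharp}. Let $H$ be a uniformly bounded covariant family of self-adjoint operators of finite range on $\ell^2(\La,\C^N\oplus\C^N)$, off-diagonal in this grading. Suppose that $0$ lies in a gap of the almost sure spectrum, or that $0$ is almost surely not an eigenvalue and, for some $t\in(0,1)$,
$$
\sup_{0<|\eta|\le1}\;\sum_{x\in\La}(1+|x|)^s\;\EE\,\big|(H-\imath\eta)^{-1}(x_*,x)\big|^t\;<\;\infty\;.
$$
Then the Fermi unitary satisfies \eqref{Moment}, so its Chern number is the integer \eqref{IndexFormula}.
\end{proposition}

\begin{proof}
A function $g$ that is analytic near the spectrum is approximated there by polynomials, with an error exponentially small in the degree. As $H$ has finite range, $\sum_{|x|>r}|g(H)(x_*,x)|^2$ then decays exponentially in $r$, so $\|g(H)\|_{(s)}<\infty$. With a spectral gap this applies to $g=\sgn$. Otherwise write
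$$
\sgn(H)=\tfrac2\pi\arctan(H)+R\;,\qquad R=\frac1\pi\int_0^1\big((H-\imath\eta)^{-1}+(H+\imath\eta)^{-1}\big)\,d\eta\;.
$$
The first term has just been dealt with. Since $\|R\|\le1$ and $\|(H-\imath\eta)^{-1}\|\le|\eta|^{-1}$,
$$
\EE|R(x_*,x)|^2\;\le\;\EE|R(x_*,x)|\;\le\;\frac1\pi\int_{-1}^1|\eta|^{t-1}\,\EE\,\big|(H-\imath\eta)^{-1}(x_*,x)\big|^t\,d\eta\;.
$$
Multiplying by $(1+|x|)^s$ and summing over $x$ gives $\|R\|_{(s)}<\infty$.
\end{proof}

\end{document}
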